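\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pf}{\operatorname{Pf}}

\title[Pointed curves of genus $7$ and pointed tetragonal curves]{Rationality of the moduli spaces of pointed curves of genus $7$ and of pointed tetragonal curves}
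\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14E08, 14H45, 14H51, 14M20}

\begin{document}

\begin{abstract}
Let $\cM_{g,n}$ be the moduli space of smooth complex curves of genus $g$ with $n$ marked points, and let $\cM^1_{g,n;4}$ be its tetragonal locus. B\"ohning, Graf von Bothmer and Casnati showed that the divisor $\cM^1_{7,n;4}\subseteq\cM_{7,n}$ is rational for $n\le 11$. For pointed curves we remove the gonality hypothesis and find the exact range: if $n\ge1$, then $\cM_{7,n}$ is rational if and only if $n\le 13$. We also show that $\cM^1_{7,n;4}$ is rational for $n\le 14$. More generally, for every $g\ge7$ the locus $\cM^1_{g,n;4}$ is rational for $1\le n\le g+7$ if $g$ is odd, and for $1\le n\le g+5$ if $g$ is even.
\end{abstract}

\maketitle

\section{Introduction and notation}

The ground field is $\bC$. We write $\cM_{g,n}$ for the coarse moduli space of smooth curves of genus $g$ with $n$ ordered marked points, an irreducible variety of dimension $3g-3+n$.

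For $g\le 6$ and small $n$ this variety is rational (see \cite{C--F}, \cite{B--C--F}). In genus $7$ only weaker properties have been established. The space $\cM_{7,n}$ is unirational for $n\le 11$ and uniruled for $n\le 13$, and its Kodaira dimension is non-negative for $n\ge14$ (see \cite{Lg}, \cite{F--V} and the table in \cite[Section 3]{K--T}). R\'ios Ortiz \cite{RO} has recently proved that $\cM_7$ is stably rational, and has announced stable rationality results for some spaces of pointed curves.

More is known for the loci $\cM^1_{g,n;d}\subseteq\cM_{g,n}$ of curves with a $g^1_d$. In genus $7$ the two largest ones are
$$
\cM^1_{7,n;4}\subseteq\cM^1_{7,n;5}=\cM_{7,n},
$$
the first being a divisor in the second. B\"ohning, Graf von Bothmer and Casnati \cite{B--B--C} proved that $\cM^1_{7,n;4}$ is rational for $0\le n\le 11$. They presented this as evidence for the rationality of $\cM_{7,n}$, and as a first step towards tetragonal curves of any genus. In the second direction, Ma \cite{Ma} proved that $\cM^1_{g,0;4}$ is rational for $g\ge 7$, $g\equiv1,2,5,6,9,10\pmod{12}$, $g\neq9,45$.

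We treat both problems for pointed curves. Our main result settles the first one.

\begin{theorem}\label{main}
Let $n\ge1$. Then $\cM_{7,n}$ is rational if and only if $n\le13$.
\end{theorem}

To our knowledge no $\cM_{7,n}$ was known to be rational, and for $n=12,13$ unirationality was open as well. For the second problem, set
$$
\rho(g):=\begin{cases}g+7&\text{if $g$ is odd,}\\ g+5&\text{if $g$ is even,}\end{cases}
\qquad
\sigma(g):=\begin{cases}g+8&\text{if $g$ is odd,}\\ g+9&\text{if $g$ is even.}\end{cases}
$$

\begin{theorem}\label{tetra}
Let $g\ge7$.
\begin{enumerate}
\item $\cM^1_{g,n;4}$ is rational for $1\le n\le\rho(g)$.
\item $\cM^1_{g,n;4}$ is unirational for $n\le\sigma(g)$.
\end{enumerate}
\end{theorem}

Together with the case $n=0$ of \cite{B--B--C}, this shows that $\cM^1_{7,n;4}$ is rational for $0\le n\le14$. Our rationality proofs need a marked point, so they do not decide whether $\cM_7$ is rational. Nor do we decide the rationality of $\cM^1_{g,n;4}$ for $n>\rho(g)$.

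The paper is organized as follows. Section \ref{sQuot} recalls a rationality criterion for quotients. In Section \ref{sModel} we project Mukai's model \cite{Mu} of a curve of genus $7$ from a marked point. The curve becomes the zero locus of a section of a fixed vector bundle of rank $4$ with $50$ independent sections. In Section \ref{sSeven} we show that twelve more points impose independent conditions on these sections, and we deduce Theorem \ref{main}. Here we use the interpolation theorem of Larson and Vogt \cite{L--V}, which for canonical curves goes back to Stevens \cite{St}.

Sections \ref{sTetra} and \ref{sUni} prove the two parts of Theorem \ref{tetra}. As in \cite{Ma}, they start from Schreyer's model \cite{Sch}. Marked points have been imposed on this model before, in the study of Chow rings (see \cite{C--L}, \cite{C--L--P}).

\subsection{Notation}
For a vector space or vector bundle $V$, we denote by $\bP(V)$ the space of lines in $V$, and by $G(2,V)$ the Grassmannian of $2$-dimensional subspaces. The symbol $\approx$ denotes birational equivalence. If an algebraic group $G$ acts on an irreducible variety $T$, then $T/G$ is any model of the field $\bC(T)^G$. By Rosenlicht's theorem, a dominant rational map from $T$ whose general fibres are orbits identifies its target birationally with $T/G$.

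\section{Quotients by triangular groups}\label{sQuot}

We use the slice method in the following form (see \cite[Theorem 3.1]{CT--S}). If $T\dashrightarrow G/H$ is a $G$-equivariant rational map whose fibre $T_0$ over the base point is irreducible, then $T/G\approx T_0/H$.

Call an irreducible $H$-variety $T$ \emph{triangular} if $\bC(T)=\bC(t_1,\dots,t_r)$, where the $t_i$ are algebraically independent and, for all $h\in H$ and all $i$,
$$
h^*t_i=\alpha t_i+\beta\qquad\text{for some }\alpha,\beta\in\bC(t_1,\dots,t_{i-1}).
$$

\begin{lemma}\label{triang}
Let $T$ be a triangular $H$-variety.
\begin{enumerate}
\item The quotient $T/H$ is rational.
\item Let $H$ act on $\bP(V)$ by projectivities fixing a complete flag. Let $\cV''\subsetneq\cV'\subseteq T^\circ\times V$ be subbundles with $H$-invariant projectivizations, over a dense invariant open subset $T^\circ\subseteq T$. Then $\bP(\cV'/\cV'')$ is triangular. So is $G(2,\cV')$, if $\cV'$ has rank at least $2$.
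\end{enumerate}
\end{lemma}

\begin{proof}
Miyata's lemma \cite{Mi} says that if a group $H$ of automorphisms of $K(t)$ preserves $K$ and $K[t]$, then $K(t)^H=K^H(f)$ for some $f\in K[t]^H$. Part (1) follows by induction on $r$.

In (2), the flag in $V$ induces an invariant complete flag on the generic fibre of $\cV'/\cV''$. Choose coordinates $w_0,\dots,w_m$ over $\bC(T)$ in which the members of this flag have equations $w_0=\dots=w_i=0$. Then $h^*(w_i/w_0)$ is a $\bC(T)$-linear combination of $1,w_1/w_0,\dots,w_i/w_0$, which proves the first assertion.

Let $\cV_1\subseteq\cV'$ be the hyperplane of the induced flag. A general $2$-dimensional subspace of $\cV'$ meets $\cV_1$ in a line $\ell$. Thus $G(2,\cV')$ is equivariantly birational to the bundle $\bP(\cV'/\ell)$ over $\bP(\cV_1)$, and we apply the first assertion twice.
\end{proof}

By Borel's fixed point theorem, the flag required in (2) exists whenever $H$ is contained in a connected solvable group acting on $\bP(V)$.

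\section{Projective models of pointed curves of genus $7$}\label{sModel}

Let $y_0,\dots,y_5$ be coordinates on $\bP^5$ and let $o:=[1,0,\dots,0]$. Let $Y\subseteq\bP^5\times\bP^4$ be the blow up of $o$, with projections $\beta\colon Y\to\bP^5$ and $\pi\colon Y\to\bP^4$. We denote by $\Delta$ the exceptional divisor, by $L$ the class of $\beta^*\cO(1)$, and by $u=(u_1,\dots,u_5)^t$ the coordinates on $\bP^4$. Thus $y_j=eu_j$ for $j\ge1$, where $e$ is an equation of $\Delta$. Put
$$
\cF:=\beta^*\cO_{\bP^5}(1)\otimes\pi^*\Omega^1_{\bP^4}(2).
$$
Since $\pi_*\beta^*\cO(1)\cong\cO\oplus\cO(1)$, we have
$$
h^0(\cF)=h^0\big(\Omega^1_{\bP^4}(2)\big)+h^0\big(\Omega^1_{\bP^4}(3)\big)=10+40=50.
$$
Moreover $K_Y=-6L+4\Delta$ and $c_1(\cF)=4L+3(L-\Delta)$, so that
\begin{equation}\label{adj}
K_Y+c_1(\cF)=L+\Delta.
\end{equation}
The stabilizer $G\subseteq\PGL_6$ of $o$ has dimension $30$. It acts on $Y$ and on $\bP(H^0(\cF))\cong\bP^{49}$.

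Let $C$ be a curve of genus $7$ with no $g^1_4$, and let $p\in C$. Since $C$ has no $g^1_3$, the series $|K_C-p|$ embeds $C$ in $\bP^5$. We send $p$ to $o$ and take the strict transform. This gives an embedding $C\subseteq Y$, unique up to $G$, which we call the \emph{standard embedding} of $(C,p)$.

\begin{lemma}\label{zero}
In its standard embedding, $C$ is the zero scheme of a section of $\cF$.
\end{lemma}

\begin{proof}
By Mukai's theorem \cite{Mu}, the canonical model of $C$ is a transverse intersection $\Sigma\cap\Pi$, where $\Pi\cong\bP^6$ and $\Sigma\subseteq\bP^{15}$ is the spinor tenfold. Write a point of $\bP^{15}$ as $[x,A,y]$, where $x\in\bC$, $A$ is a skew-symmetric $5\times5$ matrix and $y=(y_1,\dots,y_5)^t$. The equations of $\Sigma$ are
$$
xy=\Pf(A),\qquad Ay=0,
$$
where $\Pf(A)$ is the vector of signed $4\times4$ Pfaffians.

As $\Sigma$ is homogeneous, we may assume $p=[1,0,0]$. The tangent space of $\Sigma$ at $p$ is $\{y=0\}$, and it meets $\Pi$ in the tangent line of $C$. Hence $y_1,\dots,y_5$ form a basis of $H^0(K_C-2p)$, which we complete to a basis $y_0,\dots,y_5$ of $H^0(K_C-p)$. The entries of $A$ vanish at $p$, so on $\Pi$ they are linear forms in $y_0,\dots,y_5$. Since $u^tAu=0$, the Euler sequence shows that
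$$
s:=A(y_0,\dots,y_5)\,u
$$
is a section of $\cF$. Let $C_s$ be its zero scheme.

On $Y\setminus\Delta=\bP^5\setminus\{o\}$ the equations of $C_s$ are $Ay=0$. Contracting $A\wedge A$ with $y$ shows that the $2\times2$ minors of the matrix $(\Pf(A),y)$ lie in the ideal generated by the entries of $Ay$. So on the scheme $C_s\setminus\Delta$ there is a unique section $x$ of $\cO(1)$ with $xy=\Pf(A)$. Therefore projection from $p$ is an isomorphism from $C\setminus\{y=0\}=C\setminus\{p\}$ onto $C_s\setminus\Delta$.

The tangent line of $C$ at $p$ consists of the points $[x,y_0A(o),0]$. It is not contained in $C$, hence $\Pf(A(o))\ne0$ and $A(o)$ has rank $4$. Thus $s|_\Delta=A(o)u$ vanishes at a single reduced point. At that point $C_s$ is a smooth curve transverse to $\Delta$. It follows that $C_s$ is the strict transform of $C\subseteq\bP^5$.
\end{proof}

Let $U\subseteq\bP(H^0(\cF))$ be the set of those $[s]$ whose zero scheme $C_s$ is a smooth connected curve of genus $7$ with no $g^1_4$, such that $\beta(C_s)$ spans $\bP^5$. It is open, and it is non-empty by Lemma \ref{zero}. For $[s]\in U$ we have $C_s\cdot\Delta=1$, so $C_s$ meets $\Delta$ transversally at one point $p_1$. By \eqref{adj}, the class $L$ restricts to $K_{C_s}-p_1$. Hence $C_s\subseteq Y$ is a standard embedding of $(C_s,p_1)$. The variety
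$$
\cC_n:=\{\ ([s],p_2,\dots,p_n)\in U\times Y^{n-1}\ \vert\ p_i\in C_s\ \}
$$
is irreducible and has a natural rational map $m_n\colon\cC_n\dashrightarrow\cM_{7,n}$.

\begin{proposition}\label{model}
For general $[s]\in U$ one has $h^0(\cF\otimes\cI_{C_s})=1$. For every $n\ge1$ the map $m_n$ induces a birational equivalence
$$
\cM_{7,n}\approx\cC_n/G.
$$
\end{proposition}

\begin{proof}
The maps $m_n$ are dominant by Lemma \ref{zero}. In particular, the general fibre of $m_1$ has dimension $49-19=30$. The fibre over $(C,p)$ maps onto the $G$-orbit of the curve $C\subseteq Y$, and the preimage of $C$ is a non-empty open subset of $\bP(H^0(\cF\otimes\cI_C))$. This orbit has dimension $30$, because the stabilizer of $C$ embeds in the finite group $\Aut(C)$. The first assertion follows.

An isomorphism between two general pointed curves of the family preserves $K-p_1$. Hence it is induced by an element of $G$. By the first assertion, this element carries one section to a multiple of the other. So the general fibres of $m_n$ are orbits.
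\end{proof}

\section{The rationality of $\cM_{7,n}$, $1\le n\le13$}\label{sSeven}

Fix a general $[s]\in U$, and write $C=C_s$ and $p=p_1$. Let $N_6$ and $N_5$ be the normal bundles of $C$ in $\bP^6$ and $\bP^5$, for the embeddings given by $|K_C|$ and $|K_C-p|$. They have ranks $5$ and $4$, and $\chi(N_6)=66$, $\chi(N_5)=54$.

The two embedded curves are general Brill--Noether curves with $(d,g,r)=(12,7,6)$ and $(11,7,5)$. By \cite[Theorem 1.4]{L--V}, whose exceptions in characteristic zero all have genus at most $6$, both normal bundles satisfy interpolation. This means that for a general effective divisor $D$ of any degree, either $H^0(N_r(-D))=0$ or $H^1(N_r(-D))=0$.

Let $M$ be a general line bundle of degree $12$. Then $M(p)$ and $M(2p)$ are general of degrees $13$ and $14$, so they are represented by general effective divisors. We obtain
\begin{equation}\label{interp}
h^0\big(N_5(-p)\otimes M^{-1}\big)=2,\qquad h^0\big(N_6(-2p)\otimes M^{-1}\big)=0.
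\end{equation}

\begin{proposition}\label{twelve}
Let $\Gamma\subseteq C$ be a set of $12$ general points. Then the restriction map $H^0(\cF)\to H^0(\cF|_\Gamma)$ is surjective.
\end{proposition}

\begin{proof}
Put $N:=\cF|_C$. This is the normal bundle of $C$ in $Y$, which the differential of $\beta$ identifies with $N_5(-p)$. Projection from $p$ gives an exact sequence $0\to K_C(2p)\to N_6\to N_5(p)\to0$ (see \cite[Section 3.2]{L--V}). After twisting, it becomes
\begin{equation}\label{pointing}
0\longrightarrow K_C\longrightarrow N_6(-2p)\longrightarrow N\longrightarrow0.
\end{equation}
Let $\theta\colon H^0(N)\to H^1(K_C)$ be the connecting map, and let $W\subseteq H^0(N)$ be the image of $H^0(\cF)$.

\emph{Step 1. The space $W$ is contained in $\ker\theta$.}
Let $s'\in H^0(\cF)$. The zero scheme $C_\epsilon$ of $s+\epsilon s'$ over $\bC[\epsilon]/(\epsilon^2)$ is a first order deformation of $C\subseteq Y$ whose class is $s'|_C$, up to sign. By \eqref{adj}, its relative canonical bundle is the restriction of $\cO(L+\Delta)$. Lift the canonical form $x$ from the proof of Lemma \ref{zero} to $C_\epsilon$. The map
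$$
[x,\ ey_0,\ e^2u_1,\dots,\ e^2u_5]
$$
embeds $C_\epsilon$ as a first order deformation of the canonical curve. It maps the subscheme $\{e^2=0\}$ isomorphically onto the constant subscheme $\{y_0^2=y_1=\dots=y_5=0\}$ of $\bP^6$, which is $2p$. So the class of this deformation lies in $H^0(N_6(-2p))$. Projecting from $p$ recovers $C_\epsilon\subseteq Y$. Thus $s'|_C$ lifts to $H^0(N_6(-2p))$, and $\theta(s'|_C)=0$.

\emph{Step 2. The space $H^0(N(-\Gamma))$ is not contained in $\ker\theta$.}
Tensor \eqref{pointing} with $M^{-1}$, where $M$ is general of degree $12$. By \eqref{interp}, the connecting map
$$
\partial\colon H^0(N\otimes M^{-1})\longrightarrow H^1(K_C\otimes M^{-1})\cong H^0(M)^\vee
$$
is injective, and its source has dimension $2$. Choose $v\neq0$ in the source. For $t\in H^0(M)$ we have $\theta(tv)=t\cdot\partial(v)$, and by Serre duality this is non-zero for general $t$. If $\Gamma$ is the divisor of such a $t$, then $tv\in H^0(N(-\Gamma))$. As $M$ and $t$ are general, so is $\Gamma$.

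By \eqref{interp} we have $h^0(N(-\Gamma))=2$. The two steps therefore give $\dim\big(W\cap H^0(N(-\Gamma))\big)\le1$. Since $h^0(\cF\otimes\cI_C)=1$, we conclude that
$$
h^0(\cF\otimes\cI_\Gamma)\le2=50-4\cdot12.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge14$ the Kodaira dimension of $\cM_{7,n}$ is non-negative, as recalled in the introduction. By Proposition \ref{model}, it remains to show that $\cC_n/G$ is rational for $1\le n\le13$.

Assume first that $6\le n\le13$. Let $B\subseteq(\bP^5\setminus\{o\})^{n-1}$ be the open set of tuples of distinct points imposing independent conditions on $H^0(\cF)$. The sections vanishing at these points form a vector bundle $\cV$ on $B$ of rank $54-4n\ge2$. By Proposition \ref{twelve}, the general point of $\cC_n$ lies over $B$. Hence the irreducible $G$-varieties $\cC_n$ and $\bP(\cV)$ have a common dense open subset.

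The group $G$ is transitive on the quadruples $(p_2,\dots,p_5)$ such that $o,p_2,\dots,p_5$ are linearly independent. The stabilizer $H$ of such a quadruple fixes a complete flag of $\bP^5$ starting with $o$, so it lies in a Borel subgroup of $G$. The fibre of $\bP(\cV)$ over the quadruple is a projective bundle over an open subset of $(\bP^5)^{n-5}$. It is a triangular $H$-variety by repeated use of Lemma \ref{triang}(2). The slice method and Lemma \ref{triang}(1) show that $\cC_n/G$ is rational.

Now assume that $1\le n\le5$. We replace the missing points by points infinitely near to $p_1$. For a general point of $\cC_n$, consider the subscheme of length $5$
$$
Z:=(6-n)p_1+p_2+\dots+p_n\subseteq C\subseteq\bP^5.
$$
It spans a hyperplane, since $h^0(K_C-p_1-Z)=1$. Such a scheme is given by a linear surjection of $\bC^6$ onto the algebra $\bC[t]/(t^{6-n})\times\bC^{n-1}$. Hence these schemes, with their support ordered and with $p_1=o$, form a single orbit $G/H$, and we get an equivariant map $\cC_n\dashrightarrow G/H$. The stabilizer $H$ of $Z$ fixes the complete flag spanned by the subschemes
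$$
p_1,\quad 2p_1,\quad\dots,\quad(6-n)p_1,\quad(6-n)p_1+p_2,\quad\dots,\quad Z.
$$
So $H$ again lies in a Borel subgroup of $G$.

Blowing up $o$ lowers by one the order of contact of two smooth curves at $o$. Therefore, for $[s']\in U$, the curve $\beta(C_{s'})$ contains $Z$ if and only if $s'$ vanishes on the subscheme $(5-n)p_1+p_2+\dots+p_n$ of $C\subseteq Y$. The fibre over $Z$ is thus a non-empty open subset of an $H$-invariant linear subspace of $\bP^{49}$. We conclude as before.
\end{proof}

\section{The rationality of $\cM^1_{g,n;4}$, $1\le n\le\rho(g)$}\label{sTetra}

Let $g\ge7$. Let $E=\cO(e_1)\oplus\cO(e_2)\oplus\cO(e_3)$ be the bundle of degree $g+3$ on $\bP^1$ with $e_1\le e_2\le e_3\le e_1+1$. Let $X:=\bP(E^\vee)$, let $f$ be the class of a fibre, and let $\xi$ be the tautological class with direct image $E$. Put
$$
M_j:=2\xi-b_jf,\qquad\text{where } b_1+b_2=g+3\text{ and } 0\le b_1-b_2\le1.
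$$
One has $2e_1\ge b_1$ and $2e_1>b_2$, so $M_1$ is globally generated and $M_2$ is very ample. Moreover $h^0(M_j)=4(g+3)+6-6b_j$.

We use the following description of tetragonal curves (see \cite{Sch} and \cite[Section 3]{Ma}). A general tetragonal curve $C$ of genus $g$ has a unique $g^1_4$. In the canonical space, the planes spanned by its divisors sweep out a copy of $X$, embedded by $|\xi-2f|$. On $X$, the curve $C$ is a general complete intersection of divisors of classes $M_1$ and $M_2$.

The Koszul complex of $C\subseteq X$ gives the following dimensions.
$$
\begin{array}{c|cccc}
& h^0(M_1)&h^0(M_2)&h^0(\cI_C(M_1))&h^0(\cI_C(M_2))\\ \hline
g\text{ odd}&g+9&g+9&2&2\\
g\text{ even}&g+6&g+12&1&3
\end{array}
$$
If $g$ is odd, let $\bG:=G(2,H^0(M_1))$. If $g$ is even, let $\bG$ be the variety of pairs $([q_1],[q_2])$ with
$$
[q_1]\in\bP(H^0(M_1)),\qquad [q_2]\in\bP\big(H^0(M_2)/q_1H^0(f)\big).
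$$
Let $\cT_n$ be the irreducible variety of tuples $(C,p_1,\dots,p_n)$, where $C$ is a smooth connected curve defined by a point of $\bG$ and $p_i\in C$. Since the scroll is intrinsic, every isomorphism between general curves of this family comes from $\Aut(X)$. Thus
$$
\cM^1_{g,n;4}\approx\cT_n/\Aut(X).
$$
The group $\Aut(X)$ is an extension of $\PGL_2$ by $\Aut(E)/\bC^*$.

\begin{lemma}\label{three}
Let $D\subseteq\bP^1$ be an effective divisor of degree $3$. Let $J_D$ be the variety of subschemes of $X$ that map isomorphically onto $D$. Then $\Aut(E)$ has a dense orbit in $J_D$, with connected solvable stabilizer.
\end{lemma}

\begin{proof}
The variety $J_D$ is irreducible of dimension $6$. Its points correspond to the kernels $E'$ of surjections $E\to\cO_D$. The stabilizer of $E'$ is the group of units of the algebra
$$
\mathcal A:=\{\ \varphi\in\End(E)\ \vert\ \varphi(E')\subseteq E'\ \}.
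$$
We have $\dim\End(E)=9$, and the units of an algebra of dimension at most $3$ form a connected solvable group. So it suffices to find $E'$ with $\dim\mathcal A\le3$.

After twisting we may assume $E=\cO(1)^{a}\oplus\cO^{3-a}$ with $0\le a\le2$. Choose an affine coordinate $x$ with $D\subseteq\bA^1$, so that $R:=H^0(\cO_D)$ has basis $1,x,x^2$. Take the surjection $(1,x,x^2)\colon E\to\cO_D$. Then $h^0(E'(-1))=0$ and $h^0(E')=a$, whence $\dim\Hom(E,E')=a(3-a)$.

An element of $\mathcal A$ acts on $\cO_D$ as multiplication by some $r\in R$. The resulting map $\mathcal A\to R$ has kernel $\Hom(E,E')$. This settles the case $a=0$. If $a=1$ or $a=2$, then $r$ preserves the image of $H^0(E(-1))$, which is $\langle1\rangle$ or $\langle1,x\rangle$ respectively. This forces $r\in\bC$, so $\dim\mathcal A\le1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tetra}(1)]
Let $\nu:=\min(n,3)$. To a general point of $\cT_n$ we attach the divisors
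$$
Z:=(4-\nu)p_1+p_2+\dots+p_\nu,\qquad Z':=Z+p_{\nu+1}+\dots+p_n
$$
on $C$. Then $Z$ lies in $J_D$, where $D=(4-\nu)x_1+x_2+\dots+x_\nu$ and the $x_i\in\bP^1$ are distinct. Let $J$ be the total space of the $J_D$ as $(x_1,\dots,x_\nu)$ varies.

By Lemma \ref{three}, the group $\Aut(X)$ has a dense orbit in $J$. Its stabilizer $H$ maps onto the stabilizer of $(x_1,\dots,x_\nu)$ in $\PGL_2$, with connected solvable kernel. The latter stabilizer is a Borel subgroup, a torus or the trivial group. Hence $H$ is connected and solvable.

By the table above, each $H^0(M_j)$ restricts on $C$ to a space of dimension at least $\rho(g)\ge\deg Z'$. The $p_i$ are general and the characteristic is zero, so $Z'$ imposes independent conditions on both $H^0(M_j)$. Let $B\subseteq J\times X^{n-\nu}$ be the open set where the $p_i$ are distinct and this independence holds. Over $B$, the spaces $H^0(\cI_{Z'}(M_j))$ form vector bundles $\cV_j$. If $g$ is odd, let $\mathcal P:=G(2,\cV_1)$. If $g$ is even, let $\mathcal P$ be the bundle $\bP(\cV_2/q_1H^0(f))$ over $\bP(\cV_1)$.

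The irreducible varieties $\mathcal P$ and $\cT_n$ have a common dense open subset. The slice method gives
$$
\cM^1_{g,n;4}\approx\mathcal P_0/H,
$$
where $\mathcal P_0$ is the fibre of $\mathcal P$ over a point of the dense orbit in $J$. Now $X\subseteq\bP^1\times\bP^{g-1}$ is an invariant projective subbundle, so $X^{n-\nu}$ is a triangular $H$-variety by Lemma \ref{triang}(2). By the same lemma $\mathcal P_0$ is triangular, and $\mathcal P_0/H$ is rational.
\end{proof}

\section{The unirationality of $\cM^1_{g,n;4}$, $n\le\sigma(g)$}\label{sUni}

We keep the notation of Section \ref{sTetra}. Forgetting points gives dominant maps, so we may assume $n=\sigma(g)$.

\begin{proof}[Proof of Theorem \ref{tetra}(2) for even $g$]
Take a general point of $\cT_n$. The surface $S\in|M_1|$ containing $C$ is a smooth conic bundle over $\bP^1$. The exact sequence $0\to\cO_X(f)\to\cO_X(M_2)\to\cO_S(C)\to0$ shows that $\cO_S(C)$ has no higher cohomology. Its sections restrict on $C$ to a space of dimension $g+9=n$, so the $p_i$ impose independent conditions on them. Hence, on the blow up $S'$ of $S$ at the $p_i$, the line bundle $\mathcal L$ of the strict transform of $C$ has no higher cohomology.

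The surface $S'$ is obtained from a Hirzebruch surface by a sequence of blow ups. The sequences of the same length form a smooth rational variety, and $\mathcal L$ extends to the universal surface over it. Where higher cohomology vanishes, the corresponding linear systems form a projective bundle, which is again rational. Near $C$, its points are smooth curves of genus $g$ with a map of degree $4$ to $\bP^1$. They are marked by their intersections with the last $n$ exceptional curves.

So a general point of $\cM^1_{g,n;4}$ lies in the image of one of countably many rational varieties. One of them must dominate.
\end{proof}

From now on $g$ is odd. Put $M:=M_1=M_2$ and $b:=(g+3)/2\ge5$. Then $n=2b+5$ and $h^0(M)=n+1$, so the marked points will impose dependent conditions on $|M|$. We parametrize them together with a linear relation.

Over $\bA^1$ we identify $X$ with $\bA^1\times\bP^2$. A section of $M$ is then a symmetric matrix $q=(q_{jk})$ of polynomials with $\deg q_{jk}\le e_j+e_k-b$. For distinct $x_1,\dots,x_n\in\bA^1$ and $w,w'\in(\bC^3)^n$, define
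$$
Q_q(w,w'):=\sum_{i=1}^nc_i\,w_i^t\,q(x_i)\,w_i',\qquad c_i:=\prod_{j\ne i}(x_i-x_j)^{-1}.
$$
Let $T$ be the set of pairs $(x,w)$ such that $Q_q(w,w)=0$ for all $q\in H^0(M)$.

Put $d:=\lfloor(3b+3)/2\rfloor$. Let $\Lambda$ be the space of triples $s$ of polynomials with $\deg s_j\le d-e_j$, embedded in $(\bC^3)^n$ by evaluation at the $x_i$. By Lagrange interpolation, $\sum c_i\phi(x_i)=0$ whenever $\deg\phi\le n-2$. As $2d-b\le n-2$, all the forms $Q_q$ vanish on $\Lambda\times\Lambda$. On a coset $w+\Lambda$, the equations of $T$ are therefore affine linear, with linear part
$$
\Phi_{x,w}\colon\Lambda\longrightarrow H^0(M)^\vee,\qquad s\longmapsto\big(q\mapsto2Q_q(w,s)\big).
$$

\begin{lemma}\label{onto}
For general $x$ and general $w\in(\bC^3)^n$, the map $\Phi_{x,w}$ is surjective.
\end{lemma}

\begin{proof}
It suffices to find one such pair. Let $k:=\lfloor(b-1)/2\rfloor\le e_1$. Since $E(-k)$ is globally generated, there is a subbundle $E_0\cong\cO(k)^2$ of $E$. The quotient map $E\to\cO(2b-2k)$ is a triple $v$ of polynomials. The sheaf map $q\mapsto qv$ on $\Sym^2E$ has kernel $\Sym^2E_0\cong\cO(2k)^3$. As $2k<b$, it is injective on $H^0(M)$. The $j$-th entry of $qv$ has degree at most $e_j+b-2k$.

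Let $\mu:=d-e_3+1$. Set $w_i:=v(x_i)$ for $i\le\mu$ and $w_i:=0$ for $i>\mu$. Elements of $\Lambda$ take arbitrary values at $\mu$ points. So if $q$ annihilates the image of $\Phi_{x,w}$, then $qv$ vanishes at $x_1,\dots,x_\mu$. This forces $q=0$ provided that
$$
d\ge2e_3+b-2k.
$$
Since $e_3=\lceil2b/3\rceil\le(2b+2)/3$, the inequality holds for odd $b\ge5$ and for even $b\ge14$. By inspection it also holds for $b=6,10,12$.

There remains $b=8$. Here $(e_1,e_2,e_3)=(5,5,6)$, $k=3$ and $\mu=8$, so $qv$ is a scalar multiple of $(0,0,\prod_{i\le8}(x-x_i))$. Suppose that a non-zero $q$ exists for general $x_1,\dots,x_8$. Taking linear combinations, we find $q^{(0)},\dots,q^{(8)}\in H^0(M)$ with $q^{(j)}v=(0,0,x^j)$. Then $xq^{(j)}-q^{(j+1)}$ is a section of $(\Sym^2E_0)(1-b)\cong\cO(-1)^3$, hence is zero. So $q^{(8)}=x^8q^{(0)}$. This is impossible, because all entries have degree at most $4$.
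\end{proof}

\begin{proof}[Proof of Theorem \ref{tetra}(2) for odd $g$]
By Lemma \ref{onto}, exactly one component $T_0$ of $T$ dominates the rational variety of pairs $(x,w+\Lambda)$, and it is generically an affine bundle over that variety. Thus $T_0$ is rational of dimension $4n-(n+1)=3n-1$. By uniqueness, it is invariant under permutations of the $n$ indices. In particular no $w_i$ vanishes identically on $T_0$.

Setting $p_i:=(x_i,[w_i])$ defines a rational map $T_0\dashrightarrow X^n$. Let $P$ be the closure of its image. At a general point of $P$, the conditions imposed by the $p_i$ on $H^0(M)$ satisfy a space of linear relations of some dimension $\delta\ge1$. The linear system $\mathfrak d\subseteq|M|$ of surfaces through the $p_i$ then has dimension $\delta$. A relation determines the $w_i$ up to sign, so
\begin{equation}\label{dimP}
\dim P\ge3n-1-\delta.
\end{equation}

We claim that no $p_i$ lies on the fixed part $F$ of $\mathfrak d$. Otherwise all of them do, by symmetry. Then $\dim P\le2n+\dim|F|$ and $\delta\le\dim|M-F|$. A general pencil in $|M|$ has an integral base curve, so all its members are integral, because $M$ is ample. Hence a general line in $|M|\cong\bP^n$ misses the image of the finite map $|F|\times|M-F|\to|M|$. This gives $\dim|F|+\dim|M-F|\le n-2$. It follows that $\dim P+\delta\le3n-2$, contradicting \eqref{dimP}.

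Let $P'$ be the variety of pairs consisting of a general point of $P$ and a general pencil in $\mathfrak d$. It is open in a Grassmann bundle over an open subset of $P$, hence unirational. By \eqref{dimP},
$$
\dim P'\ge3n-1-\delta+2(\delta-1)\ge3n-2.
$$
By the claim, the base locus of the pencil has dimension $1$ at each $p_i$. So the fibres of $P'\to\bG$ have dimension at most $n$. As $\dim\bG=2n-2$, this map is dominant. Therefore a dense open subset of $P'$ lies in $\cT_n$. Since $\cT_n$ is irreducible of dimension $3n-2$, we get $P'\approx\cT_n$. Hence $\cT_n$ and $\cM^1_{g,n;4}$ are unirational.
\end{proof}

\end{document}
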